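\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\OM}{{\rm OM}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The Most Probable Tube of a Diffusion and Its Graph Limit:\\ From the Onsager--Machlup to the Freidlin--Wentzell Functional}
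\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Onsager--Machlup (OM) and Freidlin--Wentzell (FW) functionals are both used to find most probable transition paths, and over long times they give different answers. We decide between them by maximizing the actual probability that a diffusion with noise $\epsilon$ stays within distance $\delta$ of a path during a time $T$. A non-asymptotic, dimension-free inequality reduces this problem to the minimization of one functional with parameter $r=\delta/\sqrt\epsilon$. For a general dissipative drift, bounded $r$ and any scaling $T(\epsilon)\to\infty$, we find the logarithmic asymptotics of the maximal probability. Barring ties, the optimal tube follows FW minimizers to and from an invariant measure of the noiseless flow. This measure is selected by an escape rate, which is half the mean divergence of the drift at $r=0$ and tends to the sum of the positive Lyapunov exponents as $r\to\infty$. For gradient systems we also treat all radii $\sqrt\epsilon\ll\delta\ll1$, up to and beyond Arrhenius times. The OM prediction is correct when $\delta\ll\sqrt\epsilon$, and an explicit example shows that this range cannot be enlarged.
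\end{abstract}

\section{Introduction}

Let $X$ solve the stochastic differential equation
\begin{equation}\label{eq:sde}
\dd X_t=b(X_t)\dd t+\sqrt{2\epsilon}\dd W_t
\end{equation}
in $\R^d$, where $W$ is a standard Wiener process. A basic task in the study of rare events is to find the most probable path by which $X$ goes from $x_s$ to $x_f$ in a time $T$. Two functionals are used for this purpose:
\[
S[\phi]=\frac12\int_0^T|\dot\phi-b(\phi)|^2\dd t,\qquad
S^\OM[\phi]=S[\phi]+\epsilon\int_0^T\nabla\cdot b(\phi)\dd t .
\]
The Freidlin--Wentzell (FW) action $S$ governs the large deviations of $X$ as $\epsilon\to0$ \cite{FW}. The Onsager--Machlup (OM) functional $S^\OM$ governs the probability of a tube around $\phi$ as its radius tends to zero with $\epsilon$ fixed \cite{OM,DB,IW}. In both derivations $T$ is fixed. The functionals differ by a term of order $\epsilon T$, which matters because transitions take a long time.

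Their minimizers can indeed be very different. Pinski and Stuart \cite{PS} observed that OM minimizers may spend most of their time at a saddle point. For $b=-\nabla V$ and $T=1/\epsilon$ this is explained by the $\Gamma$-limit of Pinski, Stuart and Theil \cite{PST}. A $\Gamma$-limit on the space of curves is given in \cite{LL}, and the best Gaussian approximation of the conditioned process is shown in \cite{LSW} to penalize saddles instead. Du, Li, Li and Ren \cite{DLLR} fixed $\epsilon$ and let $T\to\infty$. For gradient systems they proved that the OM minimum tends to $-\infty$, while the graphs of the minimizers have a limit that passes through a global maximum of the path potential
\[
U=-\epsilon\nabla\cdot b-\tfrac12|b|^2 .
\]
They described the choice between the two functionals as a dilemma, and asked what happens for non-gradient drifts and for general scalings $T=T(\epsilon)$.

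A comparison of the functionals with each other cannot tell us which one to trust. Both are approximations to the tube probability, so we study it directly. Put
\begin{equation}\label{eq:pstar}
P[\psi]=\Pb_{x_s}\Big(\sup_{0\le t\le T}|X_t-\psi(t)|<\delta\Big),\qquad p^\star=\sup_\psi P[\psi],
\end{equation}
where $\psi$ ranges over \emph{all continuous} functions from $x_s$ to $x_f$. Kappler and Adhikari \cite{KA1} expanded the exit rate from a tube around a given smooth path as a formal series in $\delta$. For state-dependent noise, the most probable tube has been seen to depend on its radius in computations and experiments \cite{KA2,Th}. Huang, Chao, Wei and Duan \cite{HCWD} considered the maximal tube probability in one dimension, and bounded it below by an exponential and above by a power of $T$. To our knowledge, neither the long-time asymptotics of $p^\star$ nor the limit of the optimal tubes has been determined before.

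This paper has three main results, organized by the ratio $r=\delta/\sqrt\epsilon$ of the radius to the thermal length. First, we introduce a \emph{tube functional} $J=S/2\epsilon+F_r$, where $F_r[\phi]$ is the cost of confining the linearized process to a ball of radius $r$. Theorem~\ref{thm:tube} shows that maximizing $P$ is equivalent to minimizing $J$, with an explicit error valid for all $\epsilon,\delta,T$ and $d$. At fixed noise it follows that the OM minimum gives $\log p^\star$ up to $O(\delta T)$, uniformly in $T$ (Theorem~\ref{thm:OM}).

Second, we solve the problem as $\epsilon\to0$ for bounded $r$ and arbitrary $T(\epsilon)\to\infty$ (Theorem~\ref{thm:main}). The drift need not be a gradient, and its flow may be chaotic. If $\epsilon T\to\tau<\infty$, then
\[
2\epsilon\Big(-\log p^\star-\frac{\lambda_1\epsilon T}{\delta^2}\Big)\longrightarrow
\min_\nu\big\{Q(x_s,\nu)+Q(\nu,x_f)+2\tau\Lambda_r(\nu)\big\}.
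\]
Here $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in the unit ball, $Q$ is the FW quasi-potential, and $\nu$ runs over the ergodic measures of $\dot x=b(x)$. The escape rate $\Lambda_r(\nu)$ passes continuously from $\frac12\int\nabla\cdot b\dd\nu$ at $r=0$ to the sum of the positive Lyapunov exponents at $r=\infty$. We identify the graph limit of the optimal tubes as well, and we treat $\tau=\infty$ with no upper bound on $T$.

Third, for gradient systems we cover the remaining radii $\sqrt\epsilon\ll\delta\ll1$ at all time scales (Theorem~\ref{thm:wide}). For a transition out of a well, the FW prediction is correct until $\log(\epsilon T)$ is of order $r^2$. At Arrhenius times the tube waits in the well whose \emph{smallest} Hessian eigenvalue is largest, which neither functional predicts.

The main probabilistic tools are the shifted ball inequality of Kuelbs, Li and Linde \cite{KLL} and the Gaussian correlation inequality \cite{Roy}. Shifted ball estimates were used to study modes of Gaussian posteriors in \cite{DLSV}. Selection by minimizing invariant measures is modelled on the theory of Mather and Ma\~n\'e \cite{Mat,Man}. At a hyperbolic equilibrium, $\Lambda_\infty$ is the escape rate found by Kifer \cite{Kif}.

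Section~\ref{sec:setup} collects the assumptions and tools. Section~\ref{sec:tube} treats the tube functional, and Section~\ref{sec:graph} the graph limit. Section~\ref{sec:compare} compares the results with the OM and FW predictions and gives an example. We conclude in Section~\ref{sec:con}. Two longer proofs are placed in the appendices.

\section{Assumptions and preliminaries}\label{sec:setup}

We write $|\cdot|$ for Euclidean and operator norms, and $\|\cdot\|$, $\|\cdot\|_2$ for the supremum and $L^2$ norms in time. The letters $c,C$ denote positive constants that may change from line to line. The following two assumptions hold throughout.

\begin{assumption}\label{as:lip}
$b\in C^1(\R^d;\R^d)$, and there is $K>0$ with $|\nabla b(x)|\le K$ and $|\nabla b(x)-\nabla b(y)|\le K|x-y|$ for all $x,y$.
\end{assumption}

\begin{assumption}\label{as:diss}
There are $\alpha,K_0>0$ with $x\cdot b(x)\le K_0-\alpha|x|^2$ for all $x$.
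\end{assumption}

A \emph{center} is a continuous function from a compact interval to $\R^d$, and a \emph{path} is a center of class $H^1$. For a center $\psi$, put $P_x[\psi]=\Pb_x(\|X-\psi\|<\delta)$ and $\bar P[\psi]=\sup_xP_x[\psi]$. By the Markov property,
\begin{equation}\label{eq:markov}
\bar P[\psi]\le\prod_k\bar P[\psi|_{I_k}]\qquad\text{for non-overlapping subintervals }I_k .
\end{equation}
Assumption~\ref{as:diss} gives $\frac{\mathrm d}{\mathrm dt}|\phi|^2\le2K_0-\alpha|\phi|^2+|\dot\phi-b(\phi)|^2/\alpha$. Hence, for paths starting in a bounded set,
\begin{equation}\label{eq:apriori}
\|\phi\|^2\le C(1+S[\phi]),\qquad \int_0^T(|\phi|^2+|\dot\phi|)\dd t\le C(1+T+S[\phi]).
\end{equation}

Let $\Phi^t$ be the flow of $b$ and $\cM$ its set of invariant probability measures. These measures are supported in a fixed ball, so $\cM$ is compact. The quasi-potential $Q(x,y)$ is the infimum of $S$ over paths of any duration from $x$ to $y$. It satisfies the triangle inequality, and $Q(x,y)\le C|x-y|$ on bounded sets. If $\nu\in\cM$ is ergodic, a generic orbit returns infinitely often near each point of $\supp\nu$. Thus $Q$ vanishes on $\supp\nu\times\supp\nu$, and we may define $Q(x,\nu)=Q(x,z)$ and $Q(\nu,x)=Q(z,x)$ with any $z\in\supp\nu$. The set swept out by FW minimizers from $x$ to $z$ is
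\[
I(x,z)=\{y:\ Q(x,y)+Q(y,z)=Q(x,z)\}.
\]

Let $\gamma$ be a centered Gaussian measure on $C([0,T];\R^d)$ with Cameron--Martin space $H$, and let $D,D'$ be open, convex and symmetric. We use the following known facts.
\begin{itemize}
\item[(G1)] For any $g$, the function $t\mapsto\gamma(D+tg)$ is nonincreasing on $[0,\infty)$ \cite{And,Bog}.
\item[(G2)] For $k\in H$, $\gamma(D+k)\ge e^{-\|k\|_H^2/2}\gamma(D)$ \cite{Bog}.
\item[(G3)] $\gamma(D\cap D')\ge\gamma(D)\gamma(D')$ \cite{Roy}.
\end{itemize}
The next inequality is due to \cite{KLL}. We include a proof since our $g$ may lie outside the support of $\gamma$.

\begin{lemma}\label{lem:KLL}
For any $g$, $\gamma(D+g)\le\gamma(D)\exp\big(-\frac12\inf\{\|k\|_H^2:k\in(D+g)\cap H\}\big)$.
\end{lemma}

\begin{proof}
If the infimum is zero, use (G1). Otherwise take $a>0$ with $a^2$ smaller than the infimum. Separate $D+g$ from $\{\|k\|_H\le a\}$ by a continuous linear functional $f$, so that $f>a\sqrt{\operatorname{Var}f}$ on $D+g$. If $\operatorname{Var}f=0$, then $\gamma(D+g)=0$. Otherwise normalize $\operatorname{Var}f=1$ and let $k\in H$ represent $af$. By (G1) and the Cameron--Martin formula,
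\[
\gamma(D)\ge\gamma(D+g-k)=\int_{D+g}e^{af-a^2/2}\dd\gamma\ge e^{a^2/2}\gamma(D+g).\qedhere
\]
\end{proof}

We also need an optimized form of the usual Girsanov--H\"older estimate.

\begin{lemma}\label{lem:sqrt}
Let $\Pb,\Pb'$ be the laws of two diffusions with noise $\sqrt{2\epsilon}\dd W$, the same initial point, and time-dependent drifts that are Lipschitz in space. Let the event $E$ be contained in a tube on which the drifts differ by at most $g(t)$. Then
\[
\Big|\sqrt{-\log\Pb(E)}-\sqrt{-\log\Pb'(E)}\Big|\le k:=\frac{\|g\|_2}{2\sqrt\epsilon}.
\]
\end{lemma}

\begin{proof}
Changing the second drift into the first outside the tube does not affect $\Pb'(E)$. After this change, Girsanov's formula gives $\mathbb E(\mathrm d\Pb'/\mathrm d\Pb)^q\le e^{q(q-1)k^2}$ for $q>1$. With $a=-\log\Pb(E)$, H\"older's inequality yields $-\log\Pb'(E)\ge a-a/q-(q-1)k^2$. If $\sqrt a>k$, the choice $q=\sqrt a/k$ makes the right side $(\sqrt a-k)^2$. Exchange the two laws to finish.
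\end{proof}

\section{The tube functional}\label{sec:tube}

In this section $r=\delta/\sqrt\epsilon$. For a continuous matrix function $A$ on $[0,T]$ with $\|A\|\le K$, define
\begin{equation}\label{eq:Z}
F_r(A)=-\log\Pb(\|Z\|<r),\qquad \dd Z=A(t)Z\dd t+\sqrt2\dd W,\quad Z_0=0 .
\end{equation}
The Cameron--Martin norm of $Z$ is given by $\frac12\|k\|_H^2=\frac14\|\dot k-Ak\|_2^2$. Lemma~\ref{lem:sqrt} gives
\begin{equation}\label{eq:Flip}
\big|\sqrt{F_r(A)}-\sqrt{F_r(A')}\big|\le\tfrac r2\|A-A'\|_2 .
\end{equation}
For a center $\psi$ we write $F_r[\psi]=F_r(\nabla b\circ\psi)$. The \emph{tube functional} of a path is
\[
J[\phi]=\frac{S[\phi]}{2\epsilon}+F_r[\phi].
\]

\subsection{An estimate for all values of the parameters}

\begin{theorem}\label{thm:tube}
Let $\epsilon,\delta,T>0$ be arbitrary and put $\omega=K\delta^2\sqrt{T/\epsilon}$.
\begin{enumerate}
\item[(1)] Every path $\phi$ on $[0,T]$ satisfies $\sqrt{-\log P_{\phi(0)}[\phi]}\le\sqrt{J[\phi]}+\omega$.
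\item[(2)] For every center $\psi$ on $[0,T]$ and every $x$ with $P_x[\psi]>0$, there is a path $\phi$ with $\phi(0)=x$, $\|\phi-\psi\|<\delta$ and
\[
\sqrt{J[\phi]}\le\sqrt{-\log P_x[\psi]}+\omega .
\]
The same holds for $\bar P[\psi]$ if the condition on $\phi(0)$ is dropped.
\end{enumerate}
\end{theorem}

\begin{proof}
For a center $\psi$, let $b_\psi(t,y)=b(\psi(t))+\nabla b(\psi(t))(y-\psi(t))$. Let $Y$ be the Gaussian process that solves \eqref{eq:sde} with drift $b_\psi$ and starts at $x$. Put $G=-\log\Pb(\|Y-\psi\|<\delta)$. On the tube we have $|b-b_\psi|\le K\delta^2/2$, so Lemma~\ref{lem:sqrt} gives
\begin{equation}\label{eq:lin}
\big|\sqrt G-\sqrt{-\log P_x[\psi]}\big|\le\omega/4 .
\end{equation}
The process $Y-\mathbb EY$ has the law of $\sqrt\epsilon Z$ with $A=\nabla b\circ\psi$. For a path $\phi$ starting at $x$, half the squared Cameron--Martin norm of $\phi-\mathbb EY$ is
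\[
a[\phi]^2:=\frac1{4\epsilon}\|\dot\phi-b_\psi(\cdot,\phi)\|_2^2 .
\]

For (1), take $\psi=\phi$ and $x=\phi(0)$. Then $a[\phi]^2=S[\phi]/2\epsilon$, and (G2) gives $G\le J[\phi]$.

For (2), Lemma~\ref{lem:KLL} gives $G\ge F_r[\psi]+\inf a[\phi]^2$, where $\phi$ runs over the paths in the tube that start at $x$. Choose such a path with $(a[\phi]^2+F_r[\psi])^{1/2}\le\sqrt G+\omega/10$. The bound on $b-b_\psi$ and \eqref{eq:Flip} give
\[
\sqrt{S[\phi]/2\epsilon}\le a[\phi]+\omega/4,\qquad \sqrt{F_r[\phi]}\le\sqrt{F_r[\psi]}+\omega/2 .
\]
By the triangle inequality in $\R^2$ and \eqref{eq:lin}, $\sqrt{J[\phi]}$ exceeds $\sqrt{-\log P_x[\psi]}$ by at most $(\frac14+\frac1{10}+\frac{\sqrt5}4)\omega<\omega$. The strict inequality allows us to pass to $\bar P$.
\end{proof}

\subsection{Properties of the confinement cost}

The eigenfunction expansion in the ball gives $\lambda_1T/r^2-C\le F_r(0)\le\lambda_1T/r^2$, with $C$ depending only on $d$. We subtract this leading term and put $\tilde F_r=F_r-\lambda_1T/r^2$, where $T$ is the length of the time interval.

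\begin{lemma}\label{lem:F}
Let $0<r\le R$. The following hold with constants depending only on $d,K,R$.
\begin{enumerate}
\item[(1)] $|\tilde F_r(A)|\le C(1+T)$ and $|F_r(A)-F_r(A')|\le C\sqrt T\|A-A'\|_2$.
\item[(2)] If $A$ is absolutely continuous, then
\[
\Big|F_r(A)-F_r(0)-\frac12\int_0^T\tr A\dd t\Big|\le Cr^2\Big(1+T+\int_0^T|\dot A|\dd t\Big).
\]
\item[(3)] Let $T\ge R^2$ and $0<\theta\le1$. If $\dd Y=(AY+v)\dd t+\sqrt2\dd W$ with $v$ deterministic and $|Y_0|\le r/2$, then
\[
-\log\Pb(\|Y\|<r,\ |Y_T|<\theta r)\le(\tfrac12\|v\|_2+C)^2+F_r(A)+d\log(1/\theta).
\]
\item[(4)] If $t,T-t\ge R^2$, then $0\le F_r(A)-F_r(A|_{[0,t]})-F_r(A|_{[t,T]})\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:Flip}, $\sqrt{F_r(A)}\le C\sqrt T/r$. Multiplying \eqref{eq:Flip} by $\sqrt{F_r(A)}+\sqrt{F_r(A')}$ gives the second bound. Taking $A'=0$ gives the first.

(2) As in the classical derivation \cite{IW}, we exploit rotation invariance. Split $A=A^s+A^a$ into its symmetric and antisymmetric parts, and let $\dot O=A^aO$ with $O(0)=\mathrm{Id}$. Then $O^\top Z$ has the same modulus as $Z$. It solves \eqref{eq:Z} with a new Wiener process and the symmetric matrix $B=O^\top A^sO$. Moreover $\tr B=\tr A$ and $|\dot B|\le|\dot A|+2K^2$. By It\^o's formula, the logarithm of its Girsanov density with respect to $w=\sqrt2W$ is
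\[
\frac14w_T\cdot B_Tw_T-\frac14\int_0^T\big(w\cdot\dot Bw+|Bw|^2\big)\dd t-\frac12\int_0^T\tr B\dd t .
\]
Evaluating this on $\{\|w\|<r\}$ proves (2).

(3) Let $D=\{\|w\|<r,\ |w_T|<\theta r\}$ and $D'=\{\sup_{t\le r^2}|w_t|<r/2\}$. Conditionally on $Z_T=y$, the process $Z$ is Gaussian with mean linear in $y$ and covariance independent of $y$. By (G1), the density of $Z_T$ on the event $\|Z\|<r$ is therefore nonincreasing along rays. This gives $\Pb(Z\in D)\ge\theta^de^{-F_r(A)}$. Part (1) gives $\Pb(Z\in D')\ge c$.

Put $g(t)=(1-t/r^2)_+Y_0$. If $Y-g\in D\cap D'$, then $Y\in D$. The process $Y-g$ starts at $0$ and has forcing $v+Ag-\dot g$, where $\|Ag-\dot g\|_2\le C$. Now apply (G2) and (G3).

(4) Use the Markov property at time $t$. The lower bound follows from (G1), since a nonzero initial value only shifts the process. For the upper bound, apply (3) on $[0,t]$ with $\theta=1/2$ and on $[t,T]$ with $\theta=1$.
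\end{proof}

Apply (3) to the linearization around a path $\phi$, and then use Lemma~\ref{lem:sqrt} as in \eqref{eq:lin}. For $r\le R$, $T\ge R^2$ and $|y-\phi(0)|\le\delta/2$ we obtain
\begin{multline}\label{eq:restart}
\Big(-\log\Pb_y\big(\|X-\phi\|<\delta,\ |X_T-\phi(T)|<\theta\delta\big)\Big)^{1/2}\\
\le\Big(\big(\sqrt{S[\phi]/2\epsilon}+C\big)^2+F_r[\phi]+d\log(1/\theta)\Big)^{1/2}+\omega .
\end{multline}

\subsection{Thin tubes at finite noise}

Let $m_T$ be the minimum of $S^\OM$ over paths from $x_s$ to $x_f$ on $[0,T]$. It is attained, by the direct method.

\begin{theorem}\label{thm:OM}
Fix $\epsilon,x_s,x_f$. There are $C,\delta_1>0$ such that, for all $\delta\le\delta_1$ and $T\ge1$,
\[
\Big|-\log p^\star-F_r(0)-\frac{m_T}{2\epsilon}\Big|\le C\delta T .
\]
The same estimate holds with $P[\phi]$ in place of $p^\star$ for any OM minimizer $\phi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:F}(2) and \eqref{eq:apriori}, every path starting at $x_s$ satisfies
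\begin{equation}\label{eq:JOM}
\big|J[\phi]-F_r(0)-S^\OM[\phi]/2\epsilon\big|\le C\delta^2(T+S[\phi]).
\end{equation}
Since $m_T\le CT$ and $\nabla\cdot b$ is bounded, an OM minimizer $\phi$ has $S[\phi]\le CT$ and $J[\phi]\le CT/\delta^2$. Also $\omega\le C\delta^2\sqrt T$. Squaring Theorem~\ref{thm:tube}(1) gives
\[
-\log p^\star\le-\log P[\phi]\le F_r(0)+m_T/2\epsilon+C\delta T .
\]
Conversely, take $\psi$ with $-\log P[\psi]\le-\log p^\star+\delta$. Theorem~\ref{thm:tube}(2) gives a path $\phi$ from $x_s$ with $J[\phi]\le-\log p^\star+C\delta T$. For small $\delta$, \eqref{eq:JOM} then implies $S[\phi]\le CT$. Adding $(t/T)(x_f-\phi(T))$ to $\phi$ corrects the endpoint and changes $S^\OM$ by at most $C\delta T$. Thus $m_T\le S^\OM[\phi]+C\delta T$, and \eqref{eq:JOM} gives the other inequality.
\end{proof}

\begin{remark}
If $b=-\nabla V$, then $S^\OM[\phi]=\int(\frac12|\dot\phi|^2-U(\phi))\dd t+V(x_f)-V(x_s)$. Waiting at a maximum of $U$ shows that $m_T=-T\max U+O(1)$. Hence
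\[
-\log p^\star=\Big(\frac{\lambda_1\epsilon}{\delta^2}-\frac{\max U}{2\epsilon}+O(\delta)\Big)T+O(1).
\]
So the divergent term isolated in \cite{DLLR} is the first correction to the exit rate from the best tube.
\end{remark}

\section{Graph limit of the most probable tube}\label{sec:graph}

\subsection{The escape rate of an invariant measure}

Let $f_{r,\ell}(x)$ be the value of $\tilde F_r$ on the orbit $(\Phi^tx)_{0\le t\le\ell}$. For $\mu\in\cM$ and $0<r<\infty$, define
\[
\Lambda_r(\mu)=\lim_{\ell\to\infty}\frac1\ell\int f_{r,\ell}\dd\mu,\qquad
\Lambda_0(\mu)=\frac12\int\nabla\cdot b\dd\mu,\qquad
\Lambda_\infty(\mu)=\int\sum_{i=1}^d\chi_i^+\dd\mu .
\]
Here $\chi_i$ are the Lyapunov exponents of $\Phi^t$, listed with multiplicity. By Lemma~\ref{lem:F}(4) the limit exists, and
\begin{equation}\label{eq:rate}
\Big|\Lambda_r(\mu)-\frac1\ell\int f_{r,\ell}\dd\mu\Big|\le\frac{C}{\ell}\qquad(0<r\le R,\ \ell\ge R^2).
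\end{equation}
In particular, $\Lambda_r(\mu)$ is the average of $\Lambda_r$ over the ergodic components of $\mu$.

\begin{proposition}\label{prop:Lambda}
$\Lambda_r(\mu)$ is continuous on $[0,\infty)\times\cM$, and $|\Lambda_r-\Lambda_0|\le Cr^2$ for $r\le1$. If $\nu$ is ergodic, then $\Lambda_r(\nu)+\lambda_1/r^2$ decreases to $\Lambda_\infty(\nu)$ as $r\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:F}(1), $f_{r,\ell}$ is bounded and Lipschitz in $x$, uniformly for $r\le R$. It is continuous in $r>0$ because the law of $\|Z\|$ is equivalent to that of $\|\sqrt2W\|$ and so has no atoms. Continuity for $r>0$ now follows from \eqref{eq:rate}. The estimate at $r=0$ follows from Lemma~\ref{lem:F}(2). Monotonicity is clear from \eqref{eq:Z}.

Let $M_t=\nabla\Phi^t(x)$. Along the orbit of $x$, the covariance of $Z_\ell$ is
\[
\Sigma_\ell=2M_\ell G_\ell M_\ell^\top,\qquad G_\ell=\int_0^\ell M_t^{-1}M_t^{-\top}\dd t .
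\]
We claim that $\frac1{2\ell}\log\det\Sigma_\ell\to\sum\chi_i^+$ for $\nu$-a.e.\ $x$. Keeping only $[0,1]$ and $[\ell-1,\ell]$ in the integral gives $\Sigma_\ell\ge c(\mathrm{Id}+M_\ell M_\ell^\top)$ for $\ell\ge2$. The lower bound follows from Oseledets' theorem \cite{Arn}. For the upper bound, take an orthonormal basis $e_i$ adapted to the Oseledets filtration of $M_t^{-\top}$, whose exponents are $-\chi_i$. Hadamard's inequality gives
\[
\det G_\ell\le\prod_i\int_0^\ell|M_t^{-\top}e_i|^2\dd t\le\exp\Big(2\ell\sum(-\chi_i)^++o(\ell)\Big).
\]
Since $\log\det M_\ell=\ell\sum\chi_i+o(\ell)$, the claim follows. The convergence is bounded, so it also holds in $L^1(\nu)$.

Now $\Pb(\|Z\|<r)\le\Pb(|Z_\ell|<r)\le Cr^d(\det\Sigma_\ell)^{-1/2}$, so $\Lambda_r+\lambda_1/r^2\ge\Lambda_\infty$. Conversely, start the linear equation at any $z$ with $|z|\le1$, and shift by $(1-t)_+z$. By (G2), the probability of staying in $B(0,r)$ up to time $\ell$ and ending in $B(0,1)$ is at least
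\[
c\,\Pb(\|Z\|<r-1,\ |Z_\ell|<1),
\]
with $c$ independent of $r$ and $\ell$. For fixed $\ell$ and large $r$, this is at least $c(\det\Sigma_\ell)^{-1/2}$ uniformly in $x$, because $c\le\Sigma_\ell\le e^{C\ell}$. The Markov property over consecutive blocks of length $\ell$ gives
\[
\Lambda_r(\nu)+\frac{\lambda_1}{r^2}\le\frac1{2\ell}\int\log\det\Sigma_\ell\dd\nu+\frac C\ell .
\]
Let $r\to\infty$ and then $\ell\to\infty$.
\end{proof}

\subsection{Tubes no wider than the thermal scale}

From now on $\epsilon,\delta,T$ and the centers depend on an index $n$, which we mostly omit. We assume
\[
\epsilon\to0,\quad\delta\to0,\quad T\to\infty,\quad r_n=\delta/\sqrt\epsilon\to r\in[0,\infty],\quad\epsilon T\to\tau\in[0,\infty].
\]
The \emph{occupation measure} of a center is the image under it of normalized Lebesgue measure on its time interval.

\begin{definition}
Centers $\psi$ from $x_s$ to $x_f$ on $[0,T]$ are \emph{asymptotically optimal} if $\epsilon\log(p^\star/P[\psi])\to0$. They have a \emph{graph limit through $z$} if they are uniformly bounded and there are times $s_n$ with $\psi(s_n)\to z$ such that, in the Hausdorff distance,
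\[
\psi([0,s_n])\to\Gamma_1\subset I(x_s,z),\qquad\psi([s_n,T])\to\Gamma_2\subset I(z,x_f).
\]
\end{definition}

Any centers with $P[\psi]\ge p^\star/2$ are asymptotically optimal. The set $\Gamma_1$ is connected and contains $x_s$ and $z$. So if $I(x_s,z)$ is a simple arc from $x_s$ to $z$, then $\Gamma_1$ is that arc, and likewise for $\Gamma_2$.

\begin{theorem}\label{thm:main}
Let $r<\infty$ and let $\psi$ be asymptotically optimal.
\begin{enumerate}
\item[(a)] Suppose $\tau<\infty$, and put $\cW(\nu)=Q(x_s,\nu)+Q(\nu,x_f)+2\tau\Lambda_r(\nu)$. Then
\[
2\epsilon\big(-\log p^\star-\lambda_1T/r_n^2\big)\to\min_{\nu\ \mathrm{ergodic}}\cW(\nu).
\]
Along a subsequence, the occupation measures of $\psi$ converge to some $\mu\in\cM$. Almost every ergodic component $\nu$ of $\mu$ minimizes $\cW$, and for each $z\in\supp\nu$ a further subsequence has a graph limit through $z$.
\item[(b)] Suppose $\tau=\infty$. Then
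\[
-T^{-1}\log p^\star-\lambda_1/r_n^2\to\Lambda^\star:=\min_\cM\Lambda_r .
\]
Along a subsequence, the occupation measures converge to a minimizer of $\Lambda_r$. If the minimizer $\nu$ is unique, then for each $z\in\supp\nu$ a subsequence has a graph limit through $z$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first two concern intervals $[0,L]$ with $L=L_n\to\infty$, and assume $r<\infty$.

\begin{lemma}\label{lem:avg}
Let $\phi$ be paths on $[0,L]$ with $\phi(0)$ bounded and $S[\phi]=o(L)$. Along a subsequence, their occupation measures converge to some $\mu\in\cM$, and $\tilde F_{r_n}[\phi]/L\to\Lambda_r(\mu)$.
\end{lemma}

\begin{proof}
Tightness follows from \eqref{eq:apriori}. For fixed $\ell$, Gronwall's inequality gives
\begin{equation}\label{eq:shadow}
\frac1L\int_0^{L-\ell}\sup_{s\le\ell}|\phi(t+s)-\Phi^s\phi(t)|\dd t\le C_\ell\sqrt{S[\phi]/L}\to0,
\end{equation}
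so any limit $\mu$ is invariant. Cut $[0,L]$ into blocks of a large length $\ell$, allowing the first and last to have lengths in $[\ell,2\ell)$. Apply Lemma~\ref{lem:F}(1) and (4), and average over the position of the cuts. This gives
\[
\tilde F_{r_n}[\phi]=\frac1\ell\int_0^{L-\ell}\tilde F_{r_n}[\phi|_{[t,t+\ell]}]\dd t+O(L/\ell+\ell).
\]
By \eqref{eq:shadow} and Lemma~\ref{lem:F}(1), we may replace the integrand by $f_{r_n,\ell}(\phi(t))$ at a cost $o(L)$. These functions are uniformly bounded and uniformly Lipschitz. Hence $\tilde F_{r_n}[\phi]/L=\ell^{-1}\int f_{r_n,\ell}\dd\mu+O(1/\ell)+o(1)$. Conclude with \eqref{eq:rate} and Proposition~\ref{prop:Lambda}.
\end{proof}

Put $\delta_0=\min(\delta,\sqrt\epsilon)$ and $h=\sqrt\epsilon\,\delta_0$, so that $h/\delta\ge\epsilon$. For centers $\psi,\xi$ on an interval of length $L$ and points $y_1,y_2$, define
\[
\cC[\psi]=-\log\bar P[\psi]-\frac{\lambda_1L}{r_n^2},\qquad
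\pi(\xi;y_1,y_2)=\inf_{|y-y_1|\le\delta_0/2}\Pb_y\big(\|X-\xi\|<\delta,\ |X_L-y_2|<h\big).
\]

\begin{lemma}\label{lem:bounds}
(1) Let $\psi$ be centers on $[0,L]$ with $\psi(0)$ bounded and $\cC[\psi]\le C(L+1/\epsilon)$. Along a subsequence, their occupation measures converge to some $\mu\in\cM$, and there are paths $\phi$ with $\|\phi-\psi\|<\delta$ and
\[
\cC[\psi]\ge\frac{S[\phi]}{2\epsilon}+L\Lambda_r(\mu)-o(L+1/\epsilon).
\]
(2) Let $\nu$ be ergodic, $y_1\to x'$ and $y_2\to x''$. There are paths $\xi$ on $[0,L]$ from $y_1$ to $y_2$ with
\[
-\log\pi(\xi;y_1,y_2)-\frac{\lambda_1L}{r_n^2}\le\frac{Q(x',\nu)+Q(\nu,x'')}{2\epsilon}+L\Lambda_r(\nu)+o(L+1/\epsilon).
\]
\end{lemma}

\begin{proof}
Here $\omega=Kr_n^2\sqrt{\epsilon L}$. For any $0\le G\le\lambda_1L/r_n^2+C(L+1/\epsilon)$ we therefore have
\begin{equation}\label{eq:err}
(\sqrt G+\omega)^2\le G+C\sqrt\epsilon\,(L+1/\epsilon).
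\end{equation}

(1) Theorem~\ref{thm:tube}(2) and \eqref{eq:err} give $\phi$ with $S[\phi]/2\epsilon+\tilde F_{r_n}[\phi]\le\cC[\psi]+o(L+1/\epsilon)$. By Lemma~\ref{lem:F}(1), $S[\phi]\le C(1+\epsilon L)=o(L)$. Apply Lemma~\ref{lem:avg}.

(2) Fix $\zeta>0$ and a $\nu$-generic point $z\in\supp\nu$. Join $y_1$ to $z$ in bounded time with action at most $Q(x',\nu)+\zeta$. By compactness, for large $n$ every point of $\supp\nu$ can be joined to $y_2$ in time at most $L_\zeta$ with action at most $Q(\nu,x'')+\zeta$. Between these two pieces, follow the orbit of $z$ for as long as needed to leave time $L_\zeta$ at the end. Then slow this orbit by a factor $1+O(1/L)$ so that the total time is exactly $L$. This costs $O(1/L)$ in action.

A diagonal choice $\zeta\to0$ gives paths $\xi$ with $S[\xi]\le Q(x',\nu)+Q(\nu,x'')+o(1)$ whose occupation measures tend to $\nu$. Apply \eqref{eq:restart} with $\theta=h/\delta$, together with Lemma~\ref{lem:avg} and \eqref{eq:err}.
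\end{proof}

When $\tau=\infty$, the error $o(T)$ in Lemma~\ref{lem:bounds} hides the cost of the transitions, which is of order $1/\epsilon$. To recover the graph we need to know that segments of an optimal tube are themselves nearly optimal. The next lemma holds for every $r\in[0,\infty]$ and is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:replace}
Let $\psi$ be asymptotically optimal. Let $0\le t_1<t_2\le T$ satisfy $t_2-t_1\ge1$, $\psi(t_1)\to x'$ and $\psi(t_2)\to x''$. Put $t_2'=t_2-\delta_0^2$ if $t_2<T$, and $t_2'=T$ otherwise. There are points $y_1\to x'$, $y_2\to x''$ and numbers $D\ge0$ such that, for all centers $\xi$ on $[t_1,t_2']$,
\[
-\log\bar P[\psi|_{[t_1,t_2']}]+D\le-\log\pi(\xi;y_1,y_2)+o(1/\epsilon).
\]
If $D=O(1/\epsilon)$, then $\psi(t_2')\to x''$.
\end{lemma}

We call $y,y'$ \emph{successive limit points} of a sequence of centers if, along a subsequence, $\psi(t)\to y$ and $\psi(t')\to y'$ for some times $t\le t'$ depending on $n$.

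\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $m=\inf\cW$. By Lemma~\ref{lem:bounds}(2), the upper limit of $2\epsilon(-\log p^\star-\lambda_1T/r_n^2)$ is at most $m$. So Lemma~\ref{lem:bounds}(1) applies to $\psi$, and $S[\phi]$ is bounded. By \eqref{eq:apriori}, $\psi$ is uniformly bounded. Pass to a subsequence along which $2\epsilon\cC[\psi]$ converges and $S[\phi]\to s$. Then
\begin{gather}
m\ge\lim2\epsilon\cC[\psi]\ge s+2\tau\Lambda_r(\mu),\label{eq:A}\\
s\ge Q(x_s,y)+Q(y,y')+Q(y',x_f)\quad\text{for all successive limit points }y,y'.\label{eq:B}
\end{gather}
Every point of $\supp\mu$ is a limit of points $\psi(s_n)$. Almost every ergodic component $\nu$ is supported in $\supp\mu$, so \eqref{eq:B} gives $s\ge Q(x_s,\nu)+Q(\nu,x_f)$. Averaging over $\nu$ shows that the right side of \eqref{eq:A} is at least the average of $\cW(\nu)$, hence at least $m$.

All these inequalities are therefore equalities. Almost every $\nu$ minimizes $\cW$ and satisfies $s=Q(x_s,\nu)+Q(\nu,x_f)$. The argument applies to every subsequence, so the stated limit holds.

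Finally, take $z\in\supp\nu$ and $\psi(s_n)\to z$. By \eqref{eq:B}, all limit points at times before $s_n$ lie in $I(x_s,z)$, and all those at later times lie in $I(z,x_f)$. Compactness in the Hausdorff distance gives the graph limit.

(b) Since $1/\epsilon=o(T)$ and $\Lambda^\star$ is attained at an ergodic measure, the first two assertions follow directly from Lemma~\ref{lem:bounds}. Suppose now that $\nu$ is the unique minimizer. Take $z\in\supp\nu$ and times with $\psi(s_n)\to z$.

Fix a small $\eta>0$, and let $N$ be the open $\eta$-neighborhood of $\supp\nu$. Consider any times $t=t(n)$. Let $t_1$ be the last time in $[0,t-1/\epsilon]$ at which $\psi\in\overline N$, or $0$ if there is none. Let $t_2$ be the first such time in $[t+1/\epsilon,T]$, or $T$ if there is none. Along a subsequence, $\psi(t_1)\to x'$ and $\psi(t_2)\to x''$. The segment $\hat\psi=\psi|_{[t_1,t_2']}$ contains the time $t$, has length $L\ge1/\epsilon-1$, and spends time at most $2/\epsilon$ in $N$.

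Lemma~\ref{lem:replace} and Lemma~\ref{lem:bounds}(2) bound $\cC[\hat\psi]+D$ from above, so Lemma~\ref{lem:bounds}(1) applies to $\hat\psi$. With $\phi$ and $\mu$ from that lemma,
\begin{equation}\label{eq:local}
\frac{S[\phi]}{2\epsilon}+L\big(\Lambda_r(\mu)-\Lambda^\star\big)+D\le\frac{Q(x',z)+Q(z,x'')}{2\epsilon}+o(L+1/\epsilon).
\end{equation}
If $\epsilon L\to\infty$ along a subsequence, then $\mu(N)=0$, while \eqref{eq:local} forces $\mu=\nu$. This is impossible, so $\epsilon L$ is bounded.

The three terms on the left of \eqref{eq:local} are nonnegative. Hence $D=O(1/\epsilon)$, which gives $\psi(t_2')\to x''$, and $\limsup S[\phi]\le Q(x',z)+Q(z,x'')$. In particular $\psi(t)$ is bounded. As $t$ was arbitrary, $\psi$ is uniformly bounded. Moreover, successive limit points of $\hat\psi$ satisfy
\begin{equation}\label{eq:segment}
Q(x',y)+Q(y,y')+Q(y',x'')\le Q(x',z)+Q(z,x'').
\end{equation}

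Now let $t\le s_n$ and $\psi(t)\to y$. If $t_2<T$, then $x''\in\overline N$, and we take $y'=y$ in \eqref{eq:segment}. If $t_2=T$, then $s_n$ belongs to the segment, and we take $y'=z$. In either case $Q(x',y)+Q(y,z)\le Q(x',z)+C\eta$. Either $x'=x_s$, or $x'\in\overline N$ and $Q(x',z)+Q(z,x')\le C\eta$. The triangle inequality gives in both cases
\[
Q(x_s,y)+Q(y,z)\le Q(x_s,z)+C\eta .
\]
Letting $\eta\to0$ shows that $y\in I(x_s,z)$. Times $t\ge s_n$ are treated symmetrically.
\end{proof}

\subsection{Wide tubes for gradient systems}

For $r=\infty$ we add the following hypothesis.

\begin{assumption}\label{as:morse}
$b=-\nabla V$, and all critical points of $V$ are nondegenerate.
\end{assumption}

The critical points then form a finite set $\cZ$, and we identify them with the ergodic measures. If $z$ is a local minimum, let $\kappa_z>0$ be the smallest eigenvalue of $\nabla^2V(z)$.

\begin{theorem}\label{thm:wide}
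Let Assumption~\ref{as:morse} hold, let $r=\infty$, and let $\psi$ be asymptotically optimal.
\begin{enumerate}
\item[(a)] If $\tau<\infty$, the conclusions of Theorem~\ref{thm:main}(a) hold with $\Lambda_\infty$.
\item[(b)] Let $\tau=\infty$ and $2\log(\epsilon T)/r_n^2\to\sigma\in[0,\infty]$, where $\sigma\ne\kappa_z$ for all local minima $z$. Let $\cZ_\sigma$ be the set of local minima with $\kappa_z>\sigma$.

If $\cZ_\sigma\ne\emptyset$, then
\[
-2\epsilon\log p^\star\to\min_{z\in\cZ_\sigma}\{Q(x_s,z)+Q(z,x_f)\},
\]
and a subsequence has a graph limit through a minimizer.

If $\cZ_\sigma=\emptyset$ and $\kappa$ has a unique maximizer $z$, then a subsequence has a graph limit through $z$.
\end{enumerate}
\end{theorem}

No rate is required in $\delta\to0$, so $\omega$ may be large. The proof, in Appendix~\ref{app:B}, therefore uses Theorem~\ref{thm:tube} only away from the critical points.

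\section{Comparison with the OM and FW functionals}\label{sec:compare}

\subsection{When each functional is correct}

By Theorem~\ref{thm:OM}, OM minimizers are asymptotically optimal if $\delta$ tends to zero fast enough. Theorem~\ref{thm:main} with $r=0$ therefore describes their limit for every scaling $T(\epsilon)\to\infty$, whether or not $b$ is a gradient. It also shows that the same selection rule holds for all $\delta\ll\sqrt\epsilon$.

Suppose now that Assumption~\ref{as:morse} holds. For $z\in\cZ$, let $h_1,\dots,h_d$ be the eigenvalues of $H=\nabla^2V(z)$. By \eqref{eq:Z}, the number $e_r(z)=\Lambda_r(z)+\lambda_1/r^2$ is the first Dirichlet eigenvalue in $B(0,r)$ of $-\Delta+Hx\cdot\nabla$. This operator is conjugate to
\begin{equation}\label{eq:osc}
-\Delta+\tfrac14|Hx|^2-\tfrac12\tr H .
\end{equation}
Write $q(z)=Q(x_s,z)+Q(z,x_f)$. Apart from ties, the graph limit goes through the following critical point $z$.

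\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
\hline
radius & $\epsilon T\to\tau<\infty$: $z$ minimizes & $\epsilon T\to\infty$\\
\hline
$\delta\ll\sqrt\epsilon$ & $q(z)-\tau\Delta V(z)$ & $z$ maximizes $\Delta V$\\
$\delta\sim r\sqrt\epsilon$ & $q(z)+2\tau e_r(z)$ & $z$ minimizes $e_r$\\
$\sqrt\epsilon\ll\delta\ll1$ & $q(z)+2\tau\sum_i(-h_i)^+$ & $z$ minimizes $q$ on $\cZ_\sigma$, or\\
 & & maximizes $\kappa$ if $\cZ_\sigma=\emptyset$\\
\hline
\end{tabular}
\end{center}

For $\tau=0$ the radius plays no role. If $x_s$ is a local minimum and $\delta\gg\sqrt\epsilon$, the minimal cost is $Q(x_s,x_f)$ whenever $\tau<\infty$ or $\sigma<\kappa_{x_s}$. The graph limit then lies in $I(x_s,x_f)$, as the FW theory predicts. At Arrhenius times $T=e^{a/\epsilon}$ we have $\sigma=\infty$, and the last rule of the table applies.

\subsection{An illustrative example}

On $\R^2$, let
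\[
V(x,y)=V_0(x)+\frac{y^2}2+4\Big(\frac{x^2-1}{x^2+1}\Big)^2\big(1-e^{-y^2/2}\big),\qquad V_0(x)=\frac{x^2}2-\log(1+x^2).
\]
All our assumptions hold. There are two wells $(\pm1,0)$, with Hessian $\mathrm{Id}$, and a saddle at the origin, with Hessian $\operatorname{diag}(-1,5)$. The barrier height is $\beta=\log2-\frac12$.

Direct differentiation gives $|\partial_xV|\ge|V_0'(x)|$ and $|\partial_yV|\ge|y|$. Thus a path $\phi=(x,y)$ from $p$ to $p'$ satisfies
\[
S[\phi]\ge\int\big(|V_0'(x)||\dot x|+|y||\dot y|\big)\dd t+V(p')-V(p).
\]
For $p,p'$ on the $x$-axis, this bound is approached by moving along the axis at speed $|V_0'|$. So $I(p,p')$ is the segment between them. Take $x_s=(2,0)$ and $x_f=(3,0)$. Then $q$ exceeds $q(1,0)$ by $2\beta$ at the saddle and by $4\beta$ at the left well.

By \eqref{eq:osc}, $\Lambda_r>-1$ at the wells and $\Lambda_r\le-2+25r^2/4$ at the saddle, for $0<r<\infty$. The values at $r=0$ are $-1$ and $-2$. So for $r\le2/5$ and all sufficiently large $\tau\le\infty$, the optimal tube climbs to the saddle and waits there. Its graph limit is $[0,3]\times\{0\}$. For $r=0$ this happens as soon as $\tau>\beta$, and it is the OM prediction.

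On the other hand, $e_r\ge\Lambda_\infty=1$ at the saddle for all $r$. The function $f=4-|x|^2$ on the disc $B(0,2)$ satisfies $(-\Delta+x\cdot\nabla)f=4-2|x|^2\le f$, strictly except at the origin. By the Rayleigh principle, $e_r<1$ at the wells for $r\ge2$. So for every $r\in[2,\infty]$ and every finite $\tau$, the tube waits at $(1,0)$ and its graph limit is $[1,3]\times\{0\}$.

Thus the OM minimizer takes the wrong route already at $\delta=2\sqrt\epsilon$. Replacing $V$ by $aV$ changes $\Lambda_r$ into $a\Lambda_{r\sqrt a}$. The same failure therefore occurs at any prescribed $r>0$, and the range $\delta\ll\sqrt\epsilon$ cannot be enlarged.

\section{Conclusion and discussion}\label{sec:con}

Over long times, the most probable transition path depends on the resolution at which paths are distinguished. The OM functional is correct below the thermal length $\sqrt\epsilon$. At that length its divergence term must be replaced by the escape rate $\Lambda_r$. Above it, for gradient systems, the FW description holds until escape from the tube inside a well becomes the dominant cost. These statements concern the most probable tube, which need not be followed by a typical transition.

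Several questions are not settled here.
\begin{enumerate}
\item[(i)] For non-gradient drifts we take $r\to\infty$ only after $\epsilon\to0$. The joint limit probably needs a hyperbolicity assumption, since Lyapunov exponents are not continuous under perturbation.
\item[(ii)] When $\tau=\infty$ and $\Lambda_r$ has several minimizers, we do not determine the graph limit. This would require further terms in the escape rate.
\item[(iii)] Lemma~\ref{lem:sqrt} compares drifts only. State-dependent noise, as in \cite{KA2,Th}, calls for a different argument.
\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem:replace}}\label{app:A}

\emph{Short-time densities.} Put $t_0=\delta_0^2$, so that $h^2=\epsilon t_0$. On $[0,t_0]$ write $\sqrt{2\epsilon}W_t=\beta_t+(t/t_0)v$, where $v\sim N(0,2h^2\mathrm{Id})$ is independent of the bridge $\beta$. We have $\Pb(\|\beta\|>sh)\le Ce^{-cs^2}$.

For fixed $\beta$ and initial point $y$, write $X_{t_0}=\Psi(v)$. For large $n$, Gronwall's inequality gives
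\[
|\nabla\Psi-\mathrm{Id}|\le e^{Kt_0}-1\le\tfrac12,\qquad\sup_{t\le t_0}|X_t-\Phi^ty|\le2(\|\beta\|+|v|).
\]
So $\Psi$ is a bi-Lipschitz diffeomorphism, and the conditional density of $X_{t_0}$ at $y'$ is comparable to $h^{-d}\exp(-|\Psi^{-1}y'|^2/4h^2)$. One of $\|\beta\|$ and $|\Psi^{-1}y'|$ is at least $|y'-\Phi^{t_0}y|/4$. Averaging over $\beta$ bounds the transition density:
\begin{equation}\label{eq:up}
p_{t_0}(y,y')\le Ch^{-d}\exp\big(-c|y'-\Phi^{t_0}y|^2/h^2\big).
\end{equation}
Next suppose that $|y-y_2|\le h$ and $|y'-\Phi^{t_0}y_2|\le h$. With probability at least $1/2$ we have $\|\beta\|\le Ch$. On this event $|\Psi^{-1}y'|\le Ch$, and the corresponding trajectory stays within $Ch<\delta$ of $\Phi^ty_2$. So for $f\ge0$,
\begin{equation}\label{eq:low}
\mathbb E_y\Big[f(X_{t_0});\ \sup_{t\le t_0}|X_t-\Phi^ty_2|<\delta\Big]\ge ch^{-d}\int_{B(\Phi^{t_0}y_2,h)}f .
\end{equation}

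\emph{Centers with jumps.} Consider finitely many centers on consecutive closed intervals covering $[0,T]$. The probability that $X$, started at $x_s$, stays in all their tubes and ends in $B(x_f,\delta)$ is at most $p^\star$. To see this, remove each jump, including any mismatch with $x_s$ or $x_f$, by linear interpolation over a short time. On the event in question, $X$ lies at each junction in the open balls around both one-sided values. By continuity and convexity, it lies in the new tube once the interpolation time is short enough. Fatou's lemma gives the claim.

\emph{Replacement.} Suppose $t_2<T$. Let $\rho$ be the law of $X_{t_1}$ restricted to the event that $X$ has stayed in the tube around $\psi$, and let $|\rho|$ be its mass. Put $f(y)=P_y[\psi|_{[t_2,T]}]$. By \eqref{eq:up},
\begin{equation}\label{eq:cut}
P[\psi]\le C|\rho|\,\bar P[\psi|_{[t_1,t_2']}]\,h^{-d}e^{-D}\int f,
\end{equation}
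where
\[
D=ch^{-2}\dist\big(\Phi^{t_0}B(\psi(t_2'),\delta),\,B(\psi(t_2),\delta)\big)^2 .
\]
A ball of radius $\delta$ is covered by $C\epsilon^{-d}$ balls of radius $h/2$. So there are $y_1$ and $w$, within $\delta$ of $\psi(t_1)$ and $\psi(t_2)$ respectively, with
\[
\rho(B(y_1,\delta_0/2))\ge c\epsilon^d|\rho|,\qquad\int_{B(w,h)}f\ge c\epsilon^d\int f .
\]
Put $y_2=\Phi^{-t_0}w$. Form a center with jumps by following $\psi$ up to $t_1$, then $\xi$, then the orbit from $y_2$ to $w$, and then $\psi$ from $t_2$ onward. By \eqref{eq:low},
\[
p^\star\ge c\epsilon^{2d}|\rho|\,\pi(\xi;y_1,y_2)\,h^{-d}\int f .
\]
Comparison with \eqref{eq:cut} proves the inequality of the lemma. If $D=O(1/\epsilon)$, the distance in its definition is $O(\delta_0)$, so $\psi(t_2')\to x''$.

If $t_2=T$, take $y_2=x_f$ and $D=0$, and omit the second junction. \qed

\section{Proof of Theorem~\ref{thm:wide}}\label{app:B}

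Steps 1--3 concern any centers $\psi$ on $[0,L]$ with $\psi(0)$ bounded. Put $\cE(\mathsf I)=-2\epsilon\log\bar P[\psi|_{\mathsf I}]\ge0$ for a subinterval $\mathsf I$, and $\cE=\cE([0,L])$. By \eqref{eq:markov}, the sum of $\cE(\mathsf I)$ over non-overlapping intervals is at most $\cE$. Our assumptions imply that $V$ is bounded below and that $|\nabla V(x)|\ge c\min(1,\dist(x,\cZ))$. Fix a small $\eta>0$ and then $\eta'>0$ much smaller than $\eta$. All estimates are for large $n$.

\medskip\noindent\emph{Step 1: transits and stays.}
Consider the maximal intervals on which $\dist(\psi,\cZ)>\eta'$. Call the closure of such an interval a \emph{transit} if it contains $0$ or $L$, or if $\dist(\psi,\cZ)$ reaches $\eta$ on it. The number $N$ of transits is finite, by continuity. The complementary intervals are \emph{stays}. During a stay, $\psi$ remains in one ball $B(z,\eta)$ with $z\in\cZ$, and it begins and ends within $\eta'$ of $z$.

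On each transit $\mathsf I$, Theorem~\ref{thm:tube}(2) gives a path $\phi_{\mathsf I}$ within $\delta$ of $\psi$ such that
\begin{equation}\label{eq:transit}
\sqrt{S[\phi_{\mathsf I}]}\le\sqrt{\cE(\mathsf I)}+\sqrt2K\delta^2\sqrt{|\mathsf I|}.
\end{equation}
For any path,
\[
S[\phi]\ge\frac14\int|\nabla V(\phi)|^2\dd t+\frac12\int|\nabla V(\phi)||\dot\phi|\dd t+V(\phi_{\rm end})-V(\phi_{\rm start}).
\]
For $\phi_{\mathsf I}$, the first term is at least $c\eta'^2|\mathsf I|$. The second is at least $c\eta^2$, except possibly on two transits. Across a stay, the endpoint values of $V$ differ by at most $C\eta'^2$. Summing over the transits and using \eqref{eq:transit}, we get
\[
c\eta^2(N-2)+c\eta'^2\sum|\mathsf I|\le2\cE+4K^2\delta^4\sum|\mathsf I|+C+C\eta'^2N .
\]
Since $\delta\to0$ and $\eta'\ll\eta$, it follows that
\begin{equation}\label{eq:count}
N\le C_\eta(1+\cE),\qquad\sum|\mathsf I|\le C_{\eta,\eta'}(1+\cE).
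\end{equation}

\medskip\noindent\emph{Step 2: the cost of a stay.}
We claim that a stay $\mathsf J$ at $z$ satisfies
\begin{equation}\label{eq:stay1}
\cE(\mathsf J)\ge2\epsilon|\mathsf J|(\Lambda_\infty(z)-C\eta)-C\eta'^2-o(1).
\end{equation}
We may assume $|\mathsf J|\ge1$. The diffusion killed outside $B(z,2\eta)$ has transition density $e^{(V(x)-V(y))/2\epsilon}k_t(x,y)$. Here $k_t$ is the Dirichlet heat kernel of
\[
\mathcal H=-\epsilon\Delta+\frac{|\nabla V|^2}{4\epsilon}-\frac12\Delta V .
\]
Let $O$ be the orthogonal matrix $\operatorname{sign}\nabla^2V(z)$. For $f\in H_0^1(B(z,2\eta))$, integration by parts gives
\[
\frac12\int f^2\,\nabla\cdot(O\nabla V)\le\int\Big(\epsilon|\nabla f|^2+\frac{|\nabla V|^2}{4\epsilon}f^2\Big).
\]
Hence $\mathcal H\ge\frac12\sum(|h_i|-h_i)-C\eta=\Lambda_\infty(z)-C\eta$. The potential of $\mathcal H$ is bounded below uniformly in $\epsilon$, so $k_1\le C\epsilon^{-d/2}$. The semigroup property then yields
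\[
k_t\le C\epsilon^{-d/2}e^{-(\Lambda_\infty(z)-C\eta)(t-1)}\qquad(t\ge1).
\]
At both ends of $\mathsf J$ the tube lies in $B(z,2\eta')$, where $V$ varies by at most $C\eta'^2$. This proves \eqref{eq:stay1}.

If $z$ is a local minimum, we also claim that, for some $\ell=\ell(\eta)$,
\begin{equation}\label{eq:stay2}
\cE(\mathsf J)\ge2\epsilon\,e^{-(\kappa_z+C\eta)r_n^2/2}\,(|\mathsf J|/\ell-1).
\end{equation}
Let $e$ be a unit eigenvector for $\kappa_z$, and let $y\in B(z,2\eta)$. The orbit of $y$ stays in this ball. On $[0,\ell]$ put
\[
\phi^\pm(t)=\Phi^ty\pm(1+\eta)\delta\,g(t)e,\qquad g(t)=\frac{\sinh\kappa_zt}{\sinh\kappa_z\ell}.
\]
As $\ell\to\infty$, $\frac12\|\dot g+\kappa_zg\|_2^2\to\kappa_z$ and $\|g\|_2$ stays bounded. So $S[\phi^\pm]\le(\kappa_z+C\eta)\delta^2$ for large $\ell$.

One of the two endpoints $\phi^\pm(\ell)$ is at distance at least $(1+\eta)\delta$ from the center of the tube at the end of the block. Apply Theorem~\ref{thm:tube}(1) to that path with radius $\sqrt\epsilon<\eta\delta$. It shows that $X$ leaves the tube during the block with probability at least $e^{-(\kappa_z+C\eta)r_n^2/2}$, whatever $y$ and $\psi$ are. Multiplying over blocks gives \eqref{eq:stay2}.

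Now let $\cZ'\subset\cZ$. Put $\gamma_-=e^{-(\kappa'+C\eta)r_n^2/2}$, where $\kappa'$ is the largest $\kappa_z$ among the local minima in $\cZ'$. If there are none, put $\gamma_-=1$. At the other critical points $\Lambda_\infty>0$. So \eqref{eq:count}--\eqref{eq:stay2} imply
\begin{equation}\label{eq:time}
\text{time in transits and in stays at }\cZ'\ \le\ C_{\eta,\eta'}\,\frac{1+\cE}{\epsilon\gamma_-}.
\end{equation}

\medskip\noindent\emph{Step 3: centers of bounded cost.}
Suppose that $\cE$ converges to a finite limit, $\psi(0)\to x'$ and $\psi(L)\to x''$. By \eqref{eq:count} and \eqref{eq:transit}, $S[\phi_{\mathsf I}]\le\cE(\mathsf I)+o(1)$. By \eqref{eq:apriori}, $\psi$ is uniformly bounded. Let $y,y'$ be successive limit points.

Joining the paths $\phi_{\mathsf I}$ across a stay costs at most $C\eta'$. Visiting $y$ or $y'$ inside a stay costs at most $C\eta$. Hence
\[
\sum\cE(\mathsf I)\ge Q(x',y)+Q(y,y')+Q(y',x'')-C\eta-C_\eta\eta'-o(1).
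\]
Letting $n\to\infty$, then $\eta'\to0$, and then $\eta\to0$, we get
\begin{equation}\label{eq:Qbound}
\lim\cE\ge Q(x',y)+Q(y,y')+Q(y',x'').
\end{equation}
Suppose in addition that $L\to\infty$, $\epsilon L\to\tau<\infty$, and the occupation measures converge to $\mu$. By \eqref{eq:count}, $\mu$ is carried by $\cZ$, and the fraction of time in stays at $z$ tends to $\mu(\{z\})$. Adding \eqref{eq:stay1} over the stays before taking the limits adds $2\tau\Lambda_\infty(\mu)$ to the right side of \eqref{eq:Qbound}.

\medskip\noindent\emph{Step 4: waiting in a well.}
Let $z$ be a local minimum, $y_1\to x'$, $y_2\to x''$ and $L\to\infty$. We show that there are paths $\xi$ from $y_1$ to $y_2$ with
\begin{equation}\label{eq:wait}
-2\epsilon\log\pi(\xi;y_1,y_2)\le Q(x',z)+Q(z,x'')+\epsilon L\gamma_++o(1),
\end{equation}
where $\gamma_+=e^{-(\kappa_z-C\eta)r_n^2/2}$.

Let $B=B(z,(1-\eta)\delta)$ and $w=1-\exp\big((1-\eta)(V-\min_{\partial B}V)/\epsilon\big)$. The generator $\mathcal L$ of $X$ satisfies
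\[
\mathcal Lw=(1-\eta)(1-w)\big(\eta|\nabla V|^2/\epsilon-\Delta V\big).
\]
In $B$ this is nonnegative unless $|x-z|\le C_\eta\sqrt\epsilon$. In that small ball, $w\ge1/2$ and $1-w$ is at most $C_\eta\exp(-(\kappa_z-C\eta)r_n^2/2)$. After enlarging $C$ in $\gamma_+$, we get $\mathcal Lw\ge-\frac12\gamma_+w$ on $B\cap\{w>0\}$. Also $w\le1$, and $w$ vanishes on the boundary of this set. By It\^o's formula, a trajectory starting within $\sqrt\epsilon$ of $z$ stays in $B$ for a time $t$ with probability at least $\frac12e^{-\gamma_+t/2}$.

Let $\xi$ follow a nearly minimizing path from $y_1$ to $z$, rest at $z$, and then follow a nearly minimizing path to $y_2$. On the two moving pieces, which have bounded duration, use \eqref{eq:restart} with radius $\sqrt\epsilon$. While $\xi$ rests, keep $X$ in $B$, except during the last unit of time. In that unit, use \eqref{eq:restart} along the straight path from the current position to $z$. This path has action $O(\delta^2)$, and its $\sqrt\epsilon$-tube lies in $B(z,\delta)$. The Markov property and a diagonal argument give \eqref{eq:wait}.

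\medskip\noindent\emph{Step 5: conclusion.}
Let $\psi$ now be asymptotically optimal on $[0,T]$, so that $\cE\le-2\epsilon\log p^\star+o(1)$.

(a) The quantity $p^\star$ increases with the radius. Apply Lemma~\ref{lem:bounds}(2) with radius $R\sqrt\epsilon$, and let $R\to\infty$ using Proposition~\ref{prop:Lambda}. This gives $\limsup(-2\epsilon\log p^\star)\le\min\cW$. Also $\epsilon T/r_n^2\to0$. Along a subsequence, Step 3 gives \eqref{eq:A} and \eqref{eq:B} with $s=\lim\cE-2\tau\Lambda_\infty(\mu)$. The rest of the proof of Theorem~\ref{thm:main}(a) applies unchanged.

(b) Suppose first that $\cZ_\sigma\ne\emptyset$. For $z\in\cZ_\sigma$ and small $\eta$ we have $\epsilon T\gamma_+\to0$. So \eqref{eq:wait} bounds $\limsup(-2\epsilon\log p^\star)$ by the asserted minimum.

Take $\cZ'=\cZ\setminus\cZ_\sigma$. For small $\eta$ we have $\epsilon T\gamma_-\to\infty$, so the right side of \eqref{eq:time} is $o(T)$. As $\eta$ is arbitrary, along a subsequence $\psi(s_n)\to z$ for some $z\in\cZ_\sigma$. By \eqref{eq:Qbound}, $z$ is a minimizer and $\lim\cE=Q(x_s,z)+Q(z,x_f)$. The same inequality then gives the graph limit.

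Suppose finally that $\cZ_\sigma=\emptyset$, let $z$ be the unique maximizer of $\kappa$, and take $\cZ'=\cZ\setminus\{z\}$. For small $\eta$ we have $\gamma_+/\gamma_-\to0$ and $\epsilon T\gamma_-\to\infty$. By \eqref{eq:wait}, $\cE\le C+\epsilon T\gamma_+$. So the right side of \eqref{eq:time} is again $o(T)$, and there are times with $\psi(s_n)\to z$.

Choose the segment $\hat\psi$ as in the proof of Theorem~\ref{thm:main}(b), with the neighborhood $B(z,\eta)$. Denote its length by $L$ and its cost by $\hat\cE$. Lemma~\ref{lem:replace} and \eqref{eq:wait} give
\[
\hat\cE+2\epsilon D\le Q(x',z)+Q(z,x'')+\epsilon L\gamma_++o(1).
\]
The segment spends time at most $2/\epsilon$ in stays at $z$. So \eqref{eq:time} gives
\[
L\le\frac2\epsilon+\frac{C(1+\epsilon L\gamma_+)}{\epsilon\gamma_-}.
\]
Since $\gamma_+/\gamma_-\to0$, we get $\epsilon L\le C/\gamma_-$, and therefore $\epsilon L\gamma_+\to0$. Thus $D=O(1/\epsilon)$, $\psi(t_2')\to x''$ and $\limsup\hat\cE\le Q(x',z)+Q(z,x'')$. By Step 3, the segment is bounded and satisfies \eqref{eq:segment}. The last paragraph of the proof of Theorem~\ref{thm:main}(b) now gives the graph limit through $z$. \qed

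\end{document}
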